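# Maximal green sequences of type A are the triangulations of a polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Williams attached an oriented matroid to each cluster-tilting object of type $\mathbb A_n$, and showed that its stackable triangulations correspond to classes of maximal green sequences. We prove both of his conjectures: the oriented matroid is realised by an explicit 3-polytope, and all its triangulations are stackable. We extend the correspondence to all polyhedral subdivisions and determine the homotopy type of their poset. We then settle the conjecture of Gorsky and Williams that three orders on maximal green sequences coincide. Two of them always coincide, all three coincide for every orientation of $\mathbb A_n$, and the conjecture fails in type $\mathbb E_6$.

## 1. Introduction

### Previous results

Let $\mathsf T$ be a basic cluster-tilting object in the cluster category $\mathscr C_n$ of type $\mathbb A_n$. Two maximal green sequences are *equivalent* if they have the same exchange pairs.

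For linearly oriented $\mathbb A_n$, the equivalence classes correspond to the triangulations of a three-dimensional cyclic polytope [W22]. For general $\mathsf T$, Williams [W25] constructed a rank-four oriented matroid $\mathcal M_{\mathsf T}$ and proved that the classes correspond to its *stackable* triangulations. These are the triangulations in which the relation "an upper facet of $\sigma$ is a lower facet of $\sigma'$" has no cycles. He conjectured that $\mathcal M_{\mathsf T}$ is realisable and that all its triangulations are stackable.

The passage from flip sequences to tetrahedra goes back to [STT]. The converse was known for cyclic polytopes [R], and in general under an acyclicity hypothesis [Si]. The poset of proper subdivisions of a cyclic polytope is a homotopy sphere [ERR, RS].

For any finite-dimensional algebra, Gorsky and Williams [GW] defined three orders on classes of maximal green sequences.

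- $G\le_{\rm def}G'$ if $G'$ arises from $G$, up to equivalence, by repeatedly replacing the longer side of a polygon in the exchange graph by an opposite side of length two. A polygon consists of the completions of a two-term presilting complex that lacks two summands.
- $G\le_{\rm S}G'$ if every indecomposable summand occurring in $G'$ occurs in $G$.
- $G\le_{\rm HN}G'$ if $\mathrm{SF}_{G'}(M)=\bigsqcup_{B\in \mathrm{SF}_G(M)}\mathrm{SF}_{G'}(B)$ for all modules $M$. Here $\mathrm{SF}_G(M)$ is the multiset of stable Harder–Narasimhan factors (see §5).

They proved that two sequences are equivalent if and only if they have the same summands, and that $\le_{\rm def}$ implies the other two orders [GW, Theorems A, B]. They conjectured that the three orders coincide, and proved this for Nakayama algebras and for algebras with two simples. For linearly oriented $\mathbb A_n$, the orders $\le_{\rm def}$ and $\le_{\rm S}$ are the two higher Stasheff–Tamari orders [W22], whose equality in dimension three is due to [ER].

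### New results

**Theorem A.** For every $\mathsf T$, the oriented matroid $\mathcal M_{\mathsf T}$ is realised by the vertices of an explicit rational 3-polytope $P_{\mathsf T}$, and all its triangulations are stackable. Equivalence classes of maximal green sequences of $\mathsf T$ are in bijection with all triangulations of $P_{\mathsf T}$. Mutations correspond to tetrahedra, $\le_{\rm S}$ to reverse inclusion of edge sets, and $\le_{\rm def}$ to the order generated by $3\to2$ bistellar flips.

Subdivisions and triangulations never use new vertices. A *lifted $m$-gon* is a polytope $P=\operatorname{conv}(v_1,\dots,v_m)\subset\mathbb R^3$ such that no four $v_i$ are coplanar and the $v_i$ project vertically onto the vertices of a convex $m$-gon $\Pi$.

For $V\subseteq[m]$, put $P_V=\operatorname{conv}(v_i:i\in V)$. Its lower and upper facets give triangulations $V^-$ and $V^+$ of the subpolygon $V$. For a dissection $D$ of $\Pi$, let $D^\pm$ be obtained by refining each region $V$ to $V^\pm$.

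A *green string* is a sequence $(D_1,\dots,D_l)$ of dissections, none a triangulation, with
$$D_1^-=[m]^-,\qquad D_i^+=D_{i+1}^-,\qquad D_l^+=[m]^+.$$
Its *cells* are the non-triangular regions of the $D_i$. Two strings are *equivalent* if they have the same cells. For $P_{\mathsf T}$, dissections are basic rigid objects, and maximal green sequences are the strings in which every $D_i$ is almost complete.

**Theorem B.** For every lifted $m$-gon $P$, equivalence classes of green strings are in bijection with the polyhedral subdivisions of $P$. For $m\ge5$, the poset of proper subdivisions of $P$ is homotopy equivalent to $S^{m-5}$.

Thus the generalised Baues problem has a positive answer for all lifted polygons, including every $P_{\mathsf T}$.

**Theorem C.**

1. For every finite-dimensional algebra, $\le_{\rm S}$ and $\le_{\rm HN}$ coincide.
2. For every orientation of $\mathbb A_n$, all three orders coincide.
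3. For a bipartite orientation of $\mathbb E_6$, the orders $\le_{\rm def}$ and $\le_{\rm S}$ differ.

We do not decide whether (2) extends to cluster-tilted algebras of type $\mathbb A$ whose quivers have oriented cycles.

## 2. The polytope

Put $m=n+3$, and let $T$ be the triangulation of the $m$-gon corresponding to $\Sigma\mathsf T$. Then $\mathsf T$ corresponds to the rotated triangulation $T+1$.

Let $Y$ be the trivalent plane tree dual to $T$, with leaf $i$ on the side $\{i-1,i\}$. Write $ab|cd$ if an edge of $Y$ separates the leaves $a,b$ from $c,d$. The edge dual to an arc $pq$ separates $p+1,\dots,q$ from the other leaves. So the definition of the chirotope [W25, Definition 3.1] reads as follows, for $a,b,c,d$ in cyclic order:
$$\chi_T(a,b,c,d)=\begin{cases}+1&\text{if }ab|cd,\\-1&\text{if }bc|da.\end{cases}\tag{1}$$
We use two further facts from [W25]. The flip $ac\to bd$ is green exactly when $\chi_T(a,b,c,d)=+1$ (Lemma 4.1). The lower and upper facets of $\mathcal M_{\mathsf T}$ are the triangles of $T+1$ and $T$, respectively (Proposition 3.13).

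Root $Y$ at the leaf $m$. Let $a\wedge b$ be the last common vertex of the paths from the root to $a$ and $b$, and let $\delta_{ab}$ be its depth. Put $\delta_i=\delta_{i,i+1}$ and define
$$x_a=\sum_{i<a}8^{-\delta_i},\qquad h_a=\sum_{i<a}\delta_i\,8^{-\delta_i},\qquad v_a=(x_a,x_a^2,h_a).$$
Let $P_{\mathsf T}=\operatorname{conv}(v_1,\dots,v_m)$.

**Proposition 2.1.** The vectors $(1,v_a)$ realise $\chi_T$.

*Proof.* For $a<b$, let $s_{ab}=(h_b-h_a)/(x_b-x_a)$. This is the average of $\delta_a,\dots,\delta_{b-1}$ with weights $8^{-\delta_i}$.

By planarity, the vertices $i\wedge(i+1)$ with $a\le i<b$ are distinct. One of them is $a\wedge b$ and the others are its descendants. At most $2^k$ of them have depth $\delta_{ab}+k$. Hence
$$0\le s_{ab}-\delta_{ab}\le\sum_{k\ge1}k\,2^k8^{-k}=\tfrac49.\tag{2}$$

Let $a<b<c<d$, and let $\operatorname{dist}$ denote distance in $Y$. Since $2\delta_{ab}=\operatorname{dist}(a,m)+\operatorname{dist}(b,m)-\operatorname{dist}(a,b)$,
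$$\delta_{ab}+\delta_{cd}-\delta_{bc}-\delta_{ad}=\tfrac12\bigl(\operatorname{dist}(b,c)+\operatorname{dist}(a,d)-\operatorname{dist}(a,b)-\operatorname{dist}(c,d)\bigr).$$
As in the classical four-point condition for tree metrics, the right side equals $\ell\,\chi_T(a,b,c,d)$. Here $\ell\ge1$ is the length of the central path of the subtree spanned by the four leaves.

By (2), replacing $\delta$ by $s$ changes the left side by at most $8/9$, so its sign is unchanged. In terms of the third divided difference of $h$ with respect to $x$,
$$s_{ab}+s_{cd}-s_{bc}-s_{ad}=(x_c-x_a)(x_d-x_b)\,h[a,b,c,d].$$
Finally, the determinant of the four vectors $(1,v_i)$ is $h[a,b,c,d]$ times a positive Vandermonde determinant. ∎

So $P_{\mathsf T}$ is a lifted $m$-gon. Moreover $h[a,b,c,d]>0$ exactly when the segment $v_bv_d$ passes above $v_av_c$. Thus green mutations are upward flips, and maximal green sequences are the sequences of upward flips from $[m]^-$ to $[m]^+$.

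## 3. Every subdivision can be stacked

Let $P$ be any lifted $m$-gon. We identify a triangulation of $\Pi$ with its piecewise linear lift to $P$, called a *section*.

**Lemma 3.1.** The cells of a green string $p$ form a polyhedral subdivision $c(p)$ of $P$.

*Proof.* Put $S_0=D_1^-$ and $S_i=D_i^+$. The polytopes $P_V$, for $V$ a cell of $D_i$, fill the space between $S_{i-1}$ and $S_i$. So the cells cover $P$ and have disjoint interiors. Two cells of the same $D_i$ meet in a common edge, in a common vertex, or not at all.

Let $V$ and $W$ be cells of $D_i$ and $D_j$ with $i<j$, and let $z$ be a relative interior point of $P_V\cap P_W$. Then $z$ lies on each of $S_i,\dots,S_{j-1}$. Consecutive sections meet only in common faces, so the smallest face containing $z$ is the same in all these sections. It is a face of both $P_V$ and $P_W$, and therefore equals their intersection. ∎

**Proposition 3.2.** Every subdivision $\mathcal S$ of $P$ is $c(p)$ for a green string $p$ with one cell at each step.

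*Proof.* Let $S\ne[m]^+$ be a section consisting of triangles of $\mathcal S$. We claim that $V^-\subseteq S$ for some cell $V$ of $\mathcal S$. Suppose not.

Call $(V,e)$ an *obstruction* if $e$ is a diagonal of $V^-$ and exactly one of the two triangles of $V^-$ at $e$ belongs to $S$. Its *far side* is the part of $\Pi$ cut off by $e$ that contains the other triangle.

Some triangle of $S$ is not an upper facet of $P$, so it is a lower facet of a cell $V$. Walk in the dual tree of $V^-$ from this triangle to a triangle outside $S$. The first step that leaves $S$ gives an obstruction.

Choose an obstruction $(V,e)$ whose far side $H$ is minimal, and let $u$ be the triangle of $S$ at $e$ inside $H$. Points just above the midpoint of the lifted edge $e$ are interior to $P_V$. So $u$ is not an upper facet of $P$, and it is a lower facet of a cell $W$. We have $W\neq V$ because $u\notin V^-$.

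The edge $e$ is not a diagonal of $W^-$, since otherwise the same points would be interior to $P_W$. Hence $e$ is a side of the polygon $W$, and this polygon lies in $H$. Walking in $W^-$ from $u$ gives an obstruction $(W,e')$ whose far side does not contain $u$. That far side is strictly contained in $H$, a contradiction. This proves the claim.

Start from $[m]^-$ and repeatedly replace such a $V^-$ by $V^+$. The section rises at each step, so we reach $[m]^+$. The cells used fill $P$, so they are all the cells of $\mathcal S$. ∎

**Proof of Theorem A.** The triangulations of a realised acyclic oriented matroid are the geometric triangulations of the point configuration [Sa]. Proposition 3.2 orders the tetrahedra of any triangulation of $P_{\mathsf T}$ as a sequence of upward flips, which proves stackability. An exchange pair determines its tetrahedron and conversely. So Lemma 3.1 and Proposition 3.2 give the bijection.

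The summands occurring in a sequence are the diagonals of its sections. These are the edges of the triangulation other than the sides of $\Pi$, which gives the description of $\le_{\rm S}$.

The polygons of the exchange graph are squares and pentagons. The two sides of a pentagon give the two triangulations of a bipyramid $P_V$ with $|V|=5$. So a deformation is a $3\to2$ flip. Conversely, given such a flip, merge its three tetrahedra into one cell and apply Proposition 3.2. Refining that step in its two ways gives two sequences related by a deformation. ∎

**Proof of Theorem B.** The bijection follows from Lemma 3.1 and Proposition 3.2.

The secondary polytope of $\Pi$ is an associahedron of dimension $m-3$ whose faces are the dissections. The integral of the height of a section is a linear functional on it [GKZ, Chapter 7]. On the face $D$, this functional has unique minimum $D^-$ and unique maximum $D^+$. So green strings are exactly the cellular strings for this functional.

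Write $q\le p$ if every dissection of $q$ refines one of $p$. By [BKS], the proper cellular strings of a generic functional on a $d$-polytope form a poset homotopy equivalent to $S^{d-2}$. The map $c$ preserves order, and only the trivial string gives the trivial subdivision. It remains to show that $c$ is a homotopy equivalence on proper parts.

Fix a subdivision $\mathcal S$. For cells $V,W$, write $V<W$ if their projections have overlapping interiors and $P_V$ lies below $P_W$ there. This relation is acyclic by Proposition 3.2.

A string in $c^{-1}(\mathcal S)$ gives an ordered partition of the cells in which $V$ lies in an earlier block than $W$ whenever $V<W$. Every such ordered partition arises. Indeed, once the earlier blocks have been stacked, each lower facet of a cell in the next block lies on the current section. The cells of that block have non-overlapping projections, so they can be stacked simultaneously.

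Now let $p=(D_1,\dots,D_l)$ be any string with $\mathcal S\le c(p)$. Each cell of $\mathcal S$ lies in a cell of a unique $D_j$; call $j$ its *layer*. The poset
$$F(\mathcal S,p)=\{q\le p: c(q)=\mathcal S\}$$
consists of the ordered partitions above that also put lower layers in strictly earlier blocks, ordered by refinement. The combined constraints are acyclic, because the layer weakly increases along $<$.

Hence $F(\mathcal S,p)$ is, up to reversal, the poset of faces of the braid arrangement in $\mathbb R^{\mathcal S}$ that lie in a nonempty open convex cone given by inequalities $y_V<y_W$. The nerve theorem, applied to the open stars of these faces, shows that this poset is contractible.

We finish with the two-step argument known as Babson's lemma. Let $\mathcal S$ be proper. Taking $p$ trivial shows that $c^{-1}(\mathcal S)$ is contractible. By Quillen's fibre lemma [Q], its inclusion into $\{p\text{ proper}:c(p)\ge\mathcal S\}$ is a homotopy equivalence, since the fibres are the $F(\mathcal S,p)$. So the latter poset is contractible. A second application of the fibre lemma shows that $c$ is a homotopy equivalence. ∎

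## 4. The orders for an arbitrary orientation of $\mathbb A_n$

Every orientation of $\mathbb A_n$ arises from a triangulation $T$ with no internal triangle [CCS]. Fix such a $T$. Write $E(\Delta)$ for the edge set of a triangulation $\Delta$ of $P_{\mathsf T}$.

**Theorem 4.1.** If $E(\Delta')\subsetneq E(\Delta)$, then some $2\to3$ flip of $\Delta'$ adds an edge of $\Delta$.

By iteration we reach a triangulation with the same edges as $\Delta$. It equals $\Delta$ by Theorem A and [GW, Theorem A]. So Theorem 4.1 shows that $\le_{\rm S}$ and $\le_{\rm def}$ coincide. Together with Theorem C(1), this proves Theorem C(2).

### 4.1 Coordinates

The internal vertices of $Y$ now form a path. Relabel the leaves $0,1,\dots,N$, with $N=n+2$, in their order of attachment along this path. Then $ij|kl$ whenever $i<j<k<l$.

The boundary of $\Pi$ consists of two paths from $0$ to $N$, and the labels increase along each. *Colour* the vertices $1,\dots,N-1$ according to the path containing them.

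For $0<c<N$, the sets $L_c=\{y:y<c\}$ and $R_c=\{y:y>c\}$ are boundary arcs on either side of $c$. On each of them, write $y\prec_c y'$ if $y$ is met first when moving away from $c$ along that arc.

A triangle is written $(a,c,e)$ with $a<c<e$, and $c$ is its *centre*. A segment between two vertices of $P_{\mathsf T}$ *pierces* a triangle if it meets its relative interior.

We need three facts. They, and all arguments below, have mirror images under $y\mapsto N-y$.

**(O)** Let $c<c'$. Then $\{c'\}\cup R_{c'}$ is an interval of $(R_c,\prec_c)$. If $c,c'$ have the same colour, then $c'$ is its first element, and $\prec_c$ agrees with $\prec_{c'}$ on $R_{c'}$. Otherwise $c'$ is its last element and the two orders are opposite.

This is immediate from the two boundary paths.

**(P)** A segment $bd$ with $b<d$ pierces $(a,c,e)$ if and only if $b<c<d$, $b\prec_c a$ and $d\prec_c e$.

Indeed, under these conditions the cyclic order is $a,b,c,d,e$ or its reverse, and we have $ab|cd$ and $bc|de$. By (1), $bd$ passes above one of $ac,ce$ and below the other, so it pierces the triangle. Conversely, any five vertices can be labelled in this way, and their Radon partition is unique.

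**(S)** The plane of $(a,c,e)$ separates the vertices $y$ with $y\prec_c a$ or $y\succ_c e$ from those with $y\succ_c a$ or $y\prec_c e$.

Indeed, in these four cases, (1) gives the same sign to $(a,y,c,e)$, $(a,c,e,y)$, $(y,a,c,e)$ and $(a,c,y,e)$, respectively.

Call $(a',c,e')$ *at least as wide as* $(a,c,e)$ if $a'\succeq_c a$ and $e'\succeq_c e$. By (P), a segment piercing a triangle also pierces every triangle at least as wide.

By general position, a segment that is not an edge of a triangulation pierces one of its triangles.

### 4.2 Corners and chains

A tetrahedron $\{i<j<k<l\}$ has two faces with centre $j$. Call the wider one its *left wall*. The wider of its two faces with centre $k$ is its *right wall*. By (O), the left and right walls are
$$\begin{aligned}&(i,j,l)\text{ and }(i,k,l)&&\text{if $j,k$ have the same colour,}\\&(i,j,k)\text{ and }(j,k,l)&&\text{otherwise.}\end{aligned}\tag{3}$$

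A *corner* is a triangle $(a,c,e)$ that is the right wall of one tetrahedron of $\Delta'$ and the left wall of another. Equivalently, the fourth vertices $b,d$ of its two tetrahedra satisfy $b\prec_c a$ and $d\prec_c e$. By (P), $bd$ then pierces the corner. So $\Delta'$ has a $2\to3$ flip adding $bd$.

**Assume that Theorem 4.1 fails**, so that $bd\notin E(\Delta)$ for every corner. Call a triangle *hit* if it is pierced by an edge of $\Delta$. Triangles of $\Delta$ and boundary triangles are never hit.

**Lemma 4.2.** For each corner $(a,c,e)$, the segment $bd$ pierces a triangle of $\Delta$ with centre $c$.

*Proof.* It pierces some triangle $(u,w,z)$ of $\Delta$. Suppose $w<c$. By (O), $d$ lies between $c$ and $e$ in the order $\prec_w$. By (P), one of $bc,be$ then pierces $(u,w,z)$. But both lie in $E(\Delta')\subseteq E(\Delta)$, a contradiction. The case $w>c$ is symmetric. ∎

A *chain* is a sequence of triangles $t_i=(a_i,c_i,e_i)$, for $0\le i\le k+1$ with $k\ge1$, such that:

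- $t_i$ and $t_{i+1}$ are the left and right walls of a tetrahedron $\sigma_i$ of $\Delta'$;
- $t_0$ and $t_{k+1}$ are not corners.

The centres increase along a chain, and $t_1,\dots,t_k$ are corners. Every corner extends to a chain.

Let $d_i$ be the vertex of $\sigma_i$ outside $t_i$, and $b_i$ the vertex of $\sigma_{i-1}$ outside $t_i$. Put $U=a_0$ and $Z=e_{k+1}$. Induction using (3) gives the following description.

**(C)** The vertex $e_i$ is the first centre after $c_i$ of the opposite colour, and $d_i$ is the first of the same colour. Either equals $Z$ if there is no such centre. Symmetrically, $a_i$ and $b_i$ are the last centres before $c_i$ of the opposite and the same colour, or $U$ if there is none.

**Lemma 4.3.** If neither $t_0$ nor $t_{k+1}$ is hit, then no $t_i$ is hit.

*Proof.* For $1\le i\le k$, Lemma 4.2 gives a triangle $s_i=(u_i,c_i,z_i)$ of $\Delta$ pierced by $b_id_i$. Extend this notation by $s_0=t_0$ and $s_{k+1}=t_{k+1}$. No $s_i$ is hit. Also $u_i\succ_{c_i}b_i$ and $z_i\succ_{c_i}d_i$ whenever $b_i$ or $d_i$ is defined.

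*Step 1. For $1\le i\le k+1$ we have $z_i\succeq_{c_i}Z$, strictly if $c_i$ and $c_{k+1}$ differ in colour.*

We use descending induction. The case $i=k+1$ is trivial, and the case $d_i=Z$ is immediate.

Otherwise $d_i=c_j$, where $c_j$ has the colour of $c_i$, and $b_j=c_i$. Suppose $z_i\prec_{c_i}z_j$. Since $c_j\prec_{c_i}z_i$, fact (O) gives $z_i\in R_{c_j}$ and $z_i\prec_{c_j}z_j$. Also $c_i\prec_{c_j}u_j$. So the edge $c_iz_i$ of $\Delta$ pierces $s_j$, which is impossible. Hence $z_i\succeq_{c_i}z_j$, and the induction hypothesis applies.

Symmetrically, for $0\le i\le k$ we have $u_i\succeq_{c_i}U$, strictly if $c_i$ and $c_0$ differ in colour.

*Step 2. For $1\le i\le k$ we have $z_i\succeq_{c_i}e_i$.*

If $e_i=Z$, this is Step 1. Otherwise $e_i=c_j$, where $c_j$ has the colour opposite to $c_i$. Suppose $z_i\prec_{c_i}c_j$. Step 1 and (O) give $z_i\in R_{c_j}$ and
$$z_i\preceq_{c_j}Z\preceq_{c_j}z_j.$$
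One of these inequalities is strict, because one of $c_i,c_j$ differs in colour from $c_{k+1}$.

We also have $u_i\prec_{c_j}u_j$. If $j\le k$, this follows in the same way from $u_i\preceq_{c_j}U\preceq_{c_j}u_j$. If $j=k+1$, then $c_k$ has the colour of $c_i$, so $u_j=c_k$. The inequality then follows from $u_i\in L_{c_k}$ and the mirror image of (O).

Thus the edge $u_iz_i$ of $\Delta$ pierces $s_j$, a contradiction. This proves Step 2.

Symmetrically, $u_i\succeq_{c_i}a_i$. So $s_i$ is at least as wide as $t_i$, and $t_i$ is not hit. ∎

**Lemma 4.4.** Suppose that $(a,v,e)$ is hit, is the right wall of a tetrahedron of $\Delta'$, and is not a corner. Then there is a hit corner $(a',v,e)$ that is the right wall of a tetrahedron $\{a',b',v,e\}$ of $\Delta'$, with $a\preceq_v b'\prec_v a'$.

*Proof.* A hit triangle is interior, so it lies in a second tetrahedron. Let $y$ be the fourth vertex of that tetrahedron. By (S), either $y\prec_v e$ or $y\succ_v a$. The first case would make the triangle a corner. So $(y,v,e)$ is the right wall of the second tetrahedron. It is strictly wider, and therefore hit. Repeat until a corner is reached. ∎

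### 4.3 Proof of Theorem 4.1

Call a chain *bad* if it contains a hit corner.

A bad chain exists. Indeed, an edge in $E(\Delta)\setminus E(\Delta')$ pierces a triangle of $\Delta'$. Take a hit triangle $(a,c,e)$ of $\Delta'$ that is maximal for width. By maximality, the fourth vertex $y$ of each adjacent tetrahedron satisfies $y\prec_c a$ or $y\prec_c e$. By (S), the triangle is a corner.

Let $\Gamma$ be a bad chain. By Lemma 4.3 and symmetry, we may assume that $t_{k+1}=(a,v,e)$ is hit. Lemma 4.4 gives a hit corner $(a',v,e)$. Let $\Gamma'$ be a chain through it, which is again bad. We show that passing from $\Gamma$ to $\Gamma'$ contradicts a suitable extremal choice of $\Gamma$.

**Case 1: some bad chain has centres of both colours.** For a triangle $t=(p,c,q)$, put
$$\lambda(t)=\min\{y\in L_c:y\preceq_c p\},\qquad \rho(t)=\max\{y\in R_c:y\preceq_c q\},$$
where the minimum and maximum refer to the numerical order. By (3) and (O), both $\lambda(t_i)$ and $\rho(t_i)$ weakly decrease as $i$ increases along a chain.

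Among the bad chains with both colours, choose $\Gamma$ minimising $\rho(t_{k+1})-\lambda(t_0)$. By (C), $a$ is a centre of $\Gamma$ of the colour opposite to $v$. So $a\preceq_v b'\prec_v a'$ forces $b'$ and $a'$ to have the colour of $a$, with $a\le b'<a'<v$.

The tetrahedron $\{b',a',v,e\}$ therefore has left wall $(b',a',v)$. This wall belongs to $\Gamma'$, so $\Gamma'$ has both colours. It also has $\lambda=b'$. Hence the first triangle of $\Gamma'$ satisfies
$$\lambda\ge b'\ge a\ge c_0>\lambda(t_0),$$
while the last triangle of $\Gamma'$ satisfies $\rho\le\rho(a',v,e)=\rho(t_{k+1})$. This contradicts the choice of $\Gamma$.

**Case 2: every bad chain has centres of only one colour.** By (3), all triangles of such a chain have the form $(a,c_i,e)$ with $a,e$ fixed. Choose $\Gamma$ so that the boundary arc from $a$ to $e$ through its centres has as many vertices as possible. Since $a'\succ_v a$, the corresponding arc for $\Gamma'$ is longer, a contradiction. ∎

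## 5. Arbitrary algebras

Let $\Lambda$ be a finite-dimensional algebra. We recall some standard facts from [AIR] and [GW, §2].

A maximal green sequence $G$ is a finite maximal chain of torsion classes
$$\operatorname{mod}\Lambda=\mathcal T_0\supset\dots\supset\mathcal T_l=0.$$
There are bricks $B_j$ with $\mathcal T_{j-1}\cap\mathcal T_j^\perp=\operatorname{Filt}B_j$. Let $\mathfrak t_j$ be the torsion functor of $\mathcal T_j$. The multiplicity $m_j(M)$ of $B_j$ in $\mathrm{SF}_G(M)$ is given, in the Grothendieck group, by
$$[\mathfrak t_{j-1}M]-[\mathfrak t_jM]=m_j(M)\,[B_j].\tag{4}$$

Each $\mathcal T_j$ corresponds to a two-term silting complex $C_j$, with
$$\mathcal T_j=\{M:\operatorname{Hom}(C_j,M[1])=0\},\qquad \mathcal T_j^\perp=\{M:\operatorname{Hom}(C_j,M)=0\}.$$
As $X$ runs over the indecomposable summands of $C_j$, the linear forms
$$\theta_X(M)=\dim\operatorname{Hom}(X,M)-\dim\operatorname{Hom}(X,M[1])$$
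form a basis of the rational dual of the Grothendieck group.

All indecomposable projectives and their shifts occur in every $G$. Any other indecomposable summand $X$ is the minimal projective presentation of an indecomposable non-projective module $M$. It is a summand of $C_j$ exactly when $M$ is Ext-projective in $\mathcal T_j$, that is, when
$$M\in\mathcal T_j\quad\text{and}\quad\tau M\in\mathcal T_j^\perp.\tag{5}$$

### Proof of Theorem C(1)

Call a function $f$ on modules *$G$-additive* if $f(M)=\sum_{B\in\mathrm{SF}_G(M)}f(B)$ for all $M$. Put $f_X(M)=\dim\operatorname{Hom}(X,M)$. If $X$ is a summand of $C_j$, then
$$f_X(M)=f_X(\mathfrak t_jM)=\theta_X(\mathfrak t_jM).\tag{6}$$
We have $\mathfrak t_jB_i=B_i$ for $i>j$, and $\mathfrak t_jB_i=0$ otherwise. So (4) and (6) show that $f_X$ is $G$-additive whenever $X$ occurs in $G$.

Suppose $G\le_{\rm S}G'$. Then $f_X$ is $G$-additive for every summand $X$ of every silting complex $C'_j$ of $G'$. By (6) for $G'$ and the basis property, $M\mapsto[\mathfrak t'_jM]$ is $G$-additive. By (4), so is every multiplicity $m'_j$. This says exactly that $G\le_{\rm HN}G'$.

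Conversely, suppose $G\le_{\rm HN}G'$, and let $X$ occur in $G'$. Then $f_X$ is $G'$-additive, and hence $G$-additive. Assume that $X$ does not occur in $G$. Put $M=H^0X$ and take the almost split sequence
$$0\to L\to E\to M\to0,\qquad L=\tau M.$$
By (5), for each $j$ at least one of the following holds.

- $\mathfrak t_jM\ne M$. Then the inclusion $\mathfrak t_jM\to M$ lifts to $E$. The preimage of $\mathfrak t_jM$ in $E$ is therefore $L\oplus \mathfrak t_jM$, and it contains $\mathfrak t_jE$. So $\mathfrak t_jE\cong \mathfrak t_jL\oplus \mathfrak t_jM$.
- $\mathfrak t_jL\ne0$. Then $L\to L/\mathfrak t_jL$ extends to $E$. So $E/\mathfrak t_jL\cong (L/\mathfrak t_jL)\oplus M$, and $\mathfrak t_jE/\mathfrak t_jL\cong \mathfrak t_jM$.

In both cases $[\mathfrak t_jE]=[\mathfrak t_jL]+[\mathfrak t_jM]$. By (4), $\mathrm{SF}_G(E)=\mathrm{SF}_G(L)\sqcup\mathrm{SF}_G(M)$, so $f_X(E)=f_X(L)+f_X(M)$.

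Since $f_X=\dim\operatorname{Hom}(M,-)$, the functor $\operatorname{Hom}(M,-)$ is exact on the almost split sequence. The sequence therefore splits, a contradiction. Hence $G\le_{\rm S}G'$. ∎

### Proof of Theorem C(3)

Consider representations of the quiver
$$1\leftarrow2\to3\leftarrow4\to5,\qquad 6\to3,$$
with indecomposable projectives $P_i$, injectives $I_i$ and simples $S_i$.

Mutating at the three sources and then at the three sinks gives a maximal green sequence $G'$ whose only summands are the $P_i$ and $P_i[1]$. Thus $G\le_{\rm S}G'$ for every $G$. In any sequence equivalent to $G'$, each silting complex contains exactly one of $P_i,P_i[1]$ for each $i$.

Define the slope of a nonzero module with dimension vector $(d_i)$ by
$$\mu=\frac{8d_1+d_2+d_4+8d_5+3d_6}{15d_1+d_2+d_3+d_4+15d_5+5d_6}.$$
For $r\in\mathbb R$, the modules whose nonzero quotients all have slope greater than $r$ form a torsion class $\mathcal T(r)$. Nonzero modules in $\mathcal T(r)^\perp$ have slope at most $r$. These classes form a chain in the finite lattice of torsion classes. Extend this chain to a maximal green sequence $G$.

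*The sequence $G$ is not equivalent to $G'$.* The class $\mathcal T(1/4)$ contains $S_2$ but not $S_3=P_3$. If $G$ were equivalent to $G'$, the silting complex of this class would contain both $P_2$ and $P_3[1]$. This is impossible because $\operatorname{Hom}(P_3,P_2)\neq0$.

*For an arrow $i\to j$, the complex $(P_j\to P_i)$ does not occur in $G$.* Its cokernel is $M=P_i/P_j$, and $\tau M=\ker(I_j\to I_i)$. These modules have dimension at most one at each vertex. Up to the symmetry $1\leftrightarrow5$, $2\leftrightarrow4$, they are as follows.

| arrow | support of $M$ | support of $\tau M$ | $\mu(M)$ | $\mu(\tau M)$ |
|---|---|---|---|---|
| $2\to1$ | $2,3$ | $1$ | $1/2$ | $8/15$ |
| $2\to3$ | $1,2$ | $3,4,6$ | $9/16$ | $4/7$ |
| $6\to3$ | $6$ | $2,3,4$ | $3/5$ | $2/3$ |

In each row we can choose $r$ with $\mu(M)<r<\mu(\tau M)$. Then $M\notin\mathcal T(r)$, so any torsion class $\mathcal T$ of $G$ containing $M$ contains $\mathcal T(r)$. Since $\tau M\notin\mathcal T(r)^\perp$, we get $\tau M\notin\mathcal T^\perp$. So (5) never holds.

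Now suppose that $G\le_{\rm def}G'$. Since the two sequences are inequivalent, there is a last deformation. It goes from some $G''\ge_{\rm def}G$ to a sequence equivalent to $G'$. The short side of its polygon has the form
$$C\oplus P_i\oplus P_j\ \to\ C\oplus P_i[1]\oplus P_j\ \to\ C\oplus P_i[1]\oplus P_j[1].$$
The long side begins by mutating $C\oplus P_i\oplus P_j$ at $P_j$.

We have $\operatorname{Hom}(P_j,C)=0$, because $C\oplus P_j[1]$ is presilting. If also $\operatorname{Hom}(P_j,P_i)=0$, the polygon would be a square. So there is an arrow $i\to j$, and the mutation produces the summand $(P_j\to P_i)$ of $G''$. Since $G\le_{\rm def}G''$ implies $G\le_{\rm S}G''$, this summand occurs in $G$, a contradiction.

Hence $G\le_{\rm S}G'$ but $G\not\le_{\rm def}G'$. ∎
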